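# Radion cosmology with full backreaction: a sharp threshold for stabilization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spatially flat two-brane cosmologies of the backreacted Goldberger–Wise model using the full five-dimensional equations. On a suitable slicing, the Einstein-frame Hubble rate $H$ obeys an exact Friedmann equation and never increases. Let $r_*$ and $H_*$ be the brane separation and Hubble rate of the de Sitter solution that bounds the radion well. We prove that every solution starting with $r<r_*$, $0<H\le H_*$ and a bulk scalar of at most twice the Planck value exists for all future time and relaxes to the stabilized vacuum. The threshold is sharp, the hierarchy may be arbitrarily large, and no Kaluza–Klein mode is discarded. These solutions include ones that inflate for arbitrarily many e-folds and then exit.

## I. Introduction

In the Randall–Sundrum model [1] the weak scale is set by the distance between two branes, the radion. Goldberger and Wise (GW) fixed this distance with a bulk scalar [2], and DeWolfe *et al.* found a version of their model with an exactly backreacted vacuum [3]. Linear stability of such vacua is understood [4,5], and their cosmology has been derived as an expansion in the brane energy densities [6].

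Whether an evolving universe reaches the vacuum is a nonlinear question. Cline and Firouzjahi pointed out that only a low barrier separates the GW minimum from decompactification [7]. Frolov and Kofman showed that inflating branes often have a tachyonic radion [8]. Martin *et al.* evolved the five-dimensional equations numerically at modest hierarchy, and found both transitions to flatter branes and brane collisions [9].

Chakraborty and SenGupta proposed that the branes inflate while the radion decreases, and that a time-dependent GW mechanism ends the inflation [10]. They used averaged equations, a short-time approximation and an ansatz for the scalar, with the warp factor $\Omega$ frozen at its final value. If $\Omega$ follows the radion instead, their expansion law integrates to $a^2(1-\Omega^2)=\text{const}$, so the Einstein-frame scale factor does not grow. Other treatments of radion inflation [11,12] and improved radion potentials [13] also rely on approximate or four-dimensional dynamics.

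In this work we prove a stabilization criterion in the five-dimensional theory itself. It covers the whole radion well, up to the de Sitter solution at its edge, and we then use it to establish inflation followed by an exit. We know of no earlier proof of either statement.

Several tools are borrowed. The off-shell potential is that of Douglas [15], which builds on [14], and the completion of squares uses the superpotential of [3]. Seeking a slicing with a monotone Hamiltonian follows Fischer and Moncrief [16], although our slicing differs from theirs. We also adapt the potential-well method [17], the virial argument for an oscillating scalar [18], and the reasoning behind the Lyth bound [19].

Section II derives the exact Friedmann equations and locates the threshold. Section III proves stabilization, Section IV treats inflation, and Section V discusses the scope of the results.

## II. Einstein equations and the radion potential

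On the fundamental interval of the orbifold we take

$$S=\int d^5x\sqrt{-g}\left[\tfrac12R-\tfrac12(\partial\Phi)^2-V\right]-\sum_{i=h,v}\int d^4x\sqrt{-g_i}\,U_i(\Phi),\tag{1}$$

plus Gibbons–Hawking terms. The labels $h,v$ refer to the hidden and visible branes. The scalar is in five-dimensional Planck units, and lengths are in units of the AdS radius $1/k$. The potentials are those of [3]:

$$\begin{gathered}W=3-\tfrac12\epsilon\Phi^2,\qquad V=\tfrac12W_\Phi^2-\tfrac23W^2,\\ U_h=W+u_h,\qquad U_v=-W+u_v,\qquad u_i=\tfrac12\gamma_i(\Phi-v_i)^2.\end{gathered}\tag{2}$$

Throughout we assume

$$0<\epsilon\le\tfrac1{20},\qquad 0<v_v<v_h\le1,\qquad \gamma_h,\gamma_v\ge1,\qquad r_c\equiv\epsilon^{-1}\ln(v_h/v_v)\ge2.\tag{3}$$

The vacuum has brane separation $r_c$, scalar profile $\Phi_c=v_he^{-\epsilon y}$ and warp factor $w_c=\exp[-y+(v_h^2-\Phi_c^2)/12]$. Its hierarchy is $\Omega=w_c(r_c)$. Below, $c$ and $C$ denote positive constants that depend only on the model parameters.

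The metric is

$$ds^2=-N^2dt^2+a^2d\vec x^{\,2}+b^2d\theta^2,$$

with all fields depending on $(t,\theta)$. Let $y\in[0,r]$ be proper distance from the hidden brane along a slice, so that $r$ is the radion. Primes denote $\partial_y$, dots denote $\partial_t$ at fixed $\theta$, and $\int$ means $\int_0^r dy$ unless another measure is shown.

Put $A=\ln a$, $p=\dot A/N$, $q=\dot b/(Nb)$ and $\Pi=\dot\Phi/N$. The field equations are

$$\begin{aligned}
3(p^2+pq)-3(A''+2A'^2)&=\tfrac12\Pi^2+\tfrac12\Phi'^2+V,\\
3p'+3A'(p-q)&=-\Pi\Phi',\\
-\frac{2\dot p+\dot q}{N}+pq-q^2+\frac{N''+2A'N'}{N}-A''-3A'^2&=\Pi^2,\\
3\Big(A'^2+\frac{A'N'}{N}\Big)-3\Big(\frac{\dot p}{N}+2p^2\Big)&=\tfrac12\Pi^2+\tfrac12\Phi'^2-V,\\
\partial_t(a^3b\Pi)&=b\,[(Na^3\Phi')'-Na^3V_\Phi].
\end{aligned}\tag{4}$$

The junction conditions are $A'=N'/N=\mp U_i/3$ and $\Phi'=\pm U_{i,\Phi}$, with upper signs on the hidden brane.

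For local existence we use the conformal coordinates of [9], in which $ds^2=e^{2B}(-d\tau^2+d\rho^2)+e^{2A}d\vec x^{\,2}$ and $0\le\rho\le1$. With $\partial_\pm=\partial_\tau\pm\partial_\rho$,

$$\begin{aligned}
\partial_+\partial_-A&=-3\,\partial_+A\,\partial_-A+\tfrac23e^{2B}V,\\
\partial_+\partial_-B&=3\,\partial_+A\,\partial_-A-\tfrac12\partial_+\Phi\,\partial_-\Phi-\tfrac13e^{2B}V,\\
\partial_+\partial_-\Phi&=-\tfrac32(\partial_+A\,\partial_-\Phi+\partial_-A\,\partial_+\Phi)-e^{2B}V_\Phi.
\end{aligned}\tag{5}$$

A *solution* means one that is $C^2$ in these coordinates. This is a semilinear wave system in one space dimension, with Neumann data that depend smoothly on the fields. We use two standard consequences of the method of characteristics:

- Data in $C^2\times C^1$ that satisfy the junction conditions and their first time derivative generate a unique local solution.
- The solution extends as long as the fields and their first derivatives remain bounded.

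The constraints $\mathcal C_\pm=\partial_\pm^2A+(\partial_\pm A)^2-2\partial_\pm A\,\partial_\pm B+\tfrac13(\partial_\pm\Phi)^2=0$ propagate, because $\partial_\mp(e^{3A}\mathcal C_\pm)=0$ and $\mathcal C_+=\mathcal C_-$ on the branes.

### A. Exact averaging of the Einstein equations

Call a spacelike slice a *Hubble slice* if it meets both branes orthogonally and $a(p+q/2)$ is constant on it. On such a slice define

$$a_E^2=2\int a^2,\qquad z=\frac{a^2}{a_E^2},\qquad H=\sqrt z\,\Big(p+\frac q2\Big),$$

$$\kappa=\tfrac12\sqrt z\,q,\qquad \varpi=\sqrt z\,\Pi,\qquad Q=3\kappa^2+\tfrac12\varpi^2,\qquad K=\int zQ.$$

Then $\int z=\frac12$, and $H$ is constant on the slice. The quantity $a_E$ is the Einstein-frame scale factor.

For a foliation by Hubble slices, write $N=n\sqrt z$ and normalize $t$ by $2\int zn=1$. Since $\partial_t(a^2b)=2nH\,a^2b$, we have

$$\dot a_E=Ha_E,\qquad \partial_t(bz)=2H(n-1)bz,\qquad \dot b=2n\kappa b,\qquad\dot\Phi=n\varpi.\tag{6}$$

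Substituting $p=(H-\kappa)/\sqrt z$ turns the five equations (4) into

$$\tfrac32z''+(\tfrac12\Phi'^2+V)z=3H^2-Q,\tag{7}$$

$$3(z\kappa)'=z\varpi\Phi',\tag{8}$$

$$(z^2n')'=2z\,[\dot H+nQ-(n-1)H^2],\qquad n'(0)=n'(r)=0,\tag{9}$$

$$\dot\kappa=\dot H+H(H-\kappa)+n(H-\kappa)^2+\tfrac16n\varpi^2-\tfrac12z'n'+\tfrac13nz\,(\tfrac12\Phi'^2-V-6A'^2),\tag{10}$$

$$(\partial_t+3H)(bz\varpi)=b\,[(nz^2\Phi')'-nz^2V_\Phi].\tag{11}$$

Integrating (9) across the bulk gives

$$\boxed{\dot H=-2\int znQ.}\tag{12}$$

Thus $H$ cannot increase while the lapse is positive. This identity holds for arbitrary $V$ and $U_i$. Section III constructs the foliation and proves that $n>0$.

### B. Equivalence with a four-dimensional Friedmann equation

For a configuration $(r,\Phi)$ define the symmetric form

$$\mathcal E(z,\zeta)=\int\left[-\tfrac32z'\zeta'+(\tfrac12\Phi'^2+V)z\zeta\right]+U_hz\zeta|_0+U_vz\zeta|_r.$$

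Equation (7) and its junction conditions are equivalent to

$$\mathcal E(z,\zeta)=\int(3H^2-Q)\zeta\qquad\text{for all }\zeta\in H^1(0,r).\tag{13}$$

Introduce

$$w=e^{-\frac13\int_0^yW}\ge e^{-y},\qquad I=\int w^2,\qquad J=\int w^{-4}\le\tfrac14e^{4r},\qquad \xi=\Phi'+\epsilon\Phi,$$

and the nonnegative measure $d\mu=w^4(\tfrac12\xi^2dy+u_h\delta_0+u_v\delta_r)$, of total mass $|\mu|$. Removing the total derivative $(w^4Wfg)'$ gives

$$\mathcal E(w^2f,w^2g)=\int fg\,d\mu-\tfrac32\int w^4f'g'.\tag{14}$$

On a Hubble slice put $f=z/w^2>0$. Then

$$\int f\,d\mu+\int w^2Q=3H^2I,\qquad |w^4f'|\le2H^2I.\tag{15}$$

The first relation is (13) with $\zeta=w^2$. For the second, integrate only up to $y$. This expresses $\frac32w^4f'(y)$ as the difference of two numbers in $[0,3H^2I]$.

To estimate $|\mu|$, set $x=r-r_c$, $\psi=\Phi-\Phi_c$ and $\Delta=v_v-\Phi_c(r)=v_v(1-e^{-\epsilon x})$. Define

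$$F=\tfrac12\gamma_h\psi(0)^2+\tfrac12\int e^{-4y}\xi^2+\tfrac12\gamma_ve^{-4r}(\psi(r)-\Delta)^2\ \le\ |\mu|.$$

Because $\psi(y)=e^{-\epsilon y}\psi(0)+\int_0^ye^{-\epsilon(y-y')}\xi\,dy'$, the Cauchy–Schwarz inequality gives

$$\psi(y)^2\le2Fe^{4y},\qquad F_0(r)\equiv\min_\Phi F=\frac{\Delta^2}{2M},\qquad M=\frac{e^{-2\epsilon r}}{\gamma_h}+\frac{e^{4r}-e^{-2\epsilon r}}{4+2\epsilon}+\frac{e^{4r}}{\gamma_v}.\tag{16}$$

The function $M$ increases with $r$, so $F_0$ decreases on $(0,r_c]$.

Let $\mathcal A$ be the set of configurations with $-\frac12\le x\le\frac32$ and $F\le\frac18e^{-4r}$. Using the coordinate $s=y/r$, we regard it as a bounded subset of $X=\mathbb R\times H^1(0,1)$. It is convex at fixed $r$.

On $\mathcal A$ we have $|\psi|\le\frac12e^{2(y-r)}$. Hence $\epsilon\int\Phi^2\le(1/\sqrt2+\sqrt\epsilon/4)^2<0.6$, and so $w^2\le\frac54e^{-2y}$. It follows that

$$|\mu|\le\tfrac{25}{16}F,\qquad |\mu|J<\tfrac1{20},\qquad 0.8\le\bar f\equiv\frac1{2I}\le1.053.$$

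If $\int w^2g=0$, then $g$ has a zero and $\sup g^2\le J\int w^4g'^2$. By (14), $-\mathcal E$ is therefore uniformly coercive on functions of zero mean. Consequently

$$\mathcal V(r,\Phi)=\max_{\int\zeta=1/2}\mathcal E(\zeta,\zeta)$$

has a unique maximizer $z_\circ=w^2f_\circ$. Both $z_\circ$ and $\mathcal V$ depend smoothly on $(r,\Phi)\in\mathcal A$, and $\mathcal E(z_\circ,\zeta)=2\mathcal V\int\zeta$ for all $\zeta$. This is the potential of [15] for the present model.

Let $o$ be the oscillation of $f_\circ$. Comparison with the constant trial function $\bar f$ gives

$$\frac{3o^2}{2J}\le|\mu|\,[(\bar f+o)^2-\bar f^2].\tag{17}$$

Thus $o\le2\bar f/29$, so $f_\circ>0.74$. Moreover $\bar f^2|\mu|\le\mathcal V\le(\bar f+o)^2|\mu|$, which yields

$$\tfrac35F\le\mathcal V\le2F.\tag{18}$$

Now take a Hubble slice whose configuration lies in $\mathcal A$. Evaluating $\mathcal E(z,z_\circ)$ in both orders gives the exact Friedmann equation

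$$\boxed{\tfrac32H^2=\mathcal V(r,\Phi)+\int z_\circ Q.}\tag{19}$$

Also $\mathcal E(z-z_\circ,z-z_\circ)=-\int Q(z-z_\circ)$, so coercivity gives

$$\|z-z_\circ\|_{H^1}\le C\int Q.\tag{20}$$

We shall need the derivatives of $\mathcal V$ at fixed $s$. By stationarity in $z_\circ$, they are

$$\begin{aligned}
D_\Phi\mathcal V\cdot\zeta&=\int z_\circ^2(\Phi'\zeta'+V_\Phi\zeta)+\sum_iz_\circ^2U_{i,\Phi}\,\zeta,\\
r\,\partial_r\mathcal V&=\int\left[\tfrac32z_\circ'^2-z_\circ^2(\tfrac12\Phi'^2-V)\right]-2\mathcal V.
\end{aligned}\tag{21}$$

Finally, any $C^2$ configuration in $\mathcal A$ obeying the scalar junction conditions defines a *resting slice*, with $z=z_\circ$, $Q=0$ and $H=\sqrt{2\mathcal V/3}$. It generates a solution of (5): take $B-A$ and $\partial_\tau A$ constant and $\partial_\tau B=\partial_\tau\Phi=0$ initially. The differentiated junction conditions then hold trivially.

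### C. Stationary values of the radion field

On $\mathcal A$ we have $V_{\Phi\Phi}=\epsilon(4+\epsilon)-2\epsilon^2\Phi^2\ge0$ and $U_{i,\Phi\Phi}\ge1-\epsilon$. Using the maximizer for $\Phi$ as a trial function for $\tilde\Phi$ therefore gives

$$\mathcal V(r,\tilde\Phi)\ge\mathcal V(r,\Phi)+D_\Phi\mathcal V\cdot(\tilde\Phi-\Phi)+c\|\tilde\Phi-\Phi\|_{H^1}^2.\tag{22}$$

So $\mathcal V$ is strongly convex in $\Phi$, with backreaction included. It has a unique minimizer $\Phi_r$, and we define the radion potential by

$$\mathcal U(r)=\mathcal V(r,\Phi_r)\equiv\tfrac32h(r)^2,\qquad h\ge0.$$

Let $\Gamma=(\frac14+\frac1{\gamma_v})^{-1}$ and $\mathcal U_0=\frac12\Gamma\epsilon^2v_v^2x^2e^{-4r}$. For $-\frac12\le x\le\frac32$, one has $0.97\le\Gamma e^{-4r}M\le1.01$ and $0.92\le\Delta^2/(\epsilon v_vx)^2\le1.03$. With (16) and (18) this gives

$$0.9\,\mathcal U_0\le F_0\le1.1\,\mathcal U_0,\qquad \tfrac12\mathcal U_0\le\mathcal U\le2.2\,\mathcal U_0,\qquad e^{4r}h^2\le\tfrac{20}3\epsilon^2v_v^2\le\tfrac1{60}.\tag{23}$$

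At $\Phi_r$ we then have $e^{4r}F\le\frac1{24}$ and $|\psi|\le6\epsilon v_ve^{2(y-r)}$. In particular $\Phi_r$ is positive and is an interior minimizer. It solves $(z_\circ^2\Phi')'=z_\circ^2V_\Phi$ with the scalar junction conditions. By (22) and the implicit function theorem, it is smooth in $r$.

In the rest of this subsection $z=z_\circ$ and $\Phi=\Phi_r$. Their two differential equations show that

$$G=z^2(\tfrac12\Phi'^2-V)-\tfrac32z'^2+6h^2z$$

is independent of $y$, and (21) identifies it as $G=-d\mathcal U/dr$. With $n=1$ and $Q=0$, equation (10) is precisely $G=0$. Each critical point of $\mathcal U$ therefore gives an exact solution,

$$ds^2=z(y)\,(-dt^2+e^{2ht}d\vec x^{\,2})+dy^2.\tag{24}$$

By (23), $r_c$ is a nondegenerate minimum with $\mathcal U=0$, and $\mathcal U(r_c+\frac12)>\mathcal U(r_c+\frac32)$. Hence there is a first critical point $r_*$ in $(r_c,r_c+\frac32)$. We define

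$$H_*=h(r_*)>0.$$

**There is no critical point with $-\frac12\le x<0$.** Put $\chi=A'+W/3=f'/(2f)$. Equations (15) and (23) give $|\chi|<0.02$. At a critical point, the scalar equation and $G=0$ read

$$\xi'=(\epsilon-4A')\xi+4\epsilon\Phi\chi,\qquad \epsilon\Phi\xi-\tfrac12\xi^2=\chi(4W-6\chi)+\frac{6h^2}z.\tag{25}$$

Suppose $r\ne r_c$, so that $h>0$. At $y=r$ we have $\chi=u_v/3\ge0$, and the second equation forces $\xi(r)>0$. At a zero of $\xi$ it forces $\chi<0$, and the first equation then gives $\xi'<0$. A last zero is therefore impossible, so $\xi>0$ everywhere. The junction conditions now give

$$\Delta=\frac{e^{-\epsilon r}\xi(0)}{\gamma_h}+\int e^{-\epsilon(r-y)}\xi+\frac{\xi(r)}{\gamma_v}>0,\tag{26}$$

which means $r>r_c$.

**Value of the threshold.** Let $\eta=\epsilon+\Omega^2$. The constants in the following $O(\cdot)$ terms are absolute.

Let $|\mu|_c$ denote $|\mu|$ with $w$ replaced by $w_c$. Both $\Phi_r$ and the minimizer of $|\mu|_c$ have $e^{4r}F=O(\epsilon^2)$. For both, (16) and (17) give $w=w_c(1+O(\epsilon^2))$ and $f_\circ=1+O(\eta)$, so $\mathcal V=|\mu|_c(1+O(\eta))$. We minimize $|\mu|_c$ as in (16), using $w_c'/w_c=-1+O(\epsilon)$, and find

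$$\mathcal U=\tfrac12\Gamma\epsilon^2v_v^2\,\Omega^4x^2e^{-4x}\,(1+O(\eta)).$$

At $r=r_*$, equation (15) gives $\chi z^2=O(h^2)=O(\Delta^2z(r)^2)$. The first equation of (25) then integrates to

$$\xi(y)=\frac{z(r)^2}{z(y)^2}\left[e^{-\epsilon(r-y)}\xi(r)+O\big(\epsilon(r-y)\Delta^2\big)\right].$$

Inserting this in (26) gives $\xi(r)=\Gamma\Delta(1+O(\eta))$. Next evaluate the second equation of (25) at $y=r$, where $\chi=\xi^2/(6\gamma_v)$ and $h^2/z=O(\Omega^2\Delta^2)$. The result is $\epsilon v_v=2\Delta(1+O(\eta))$. Therefore

$$\boxed{r_*=r_c+\tfrac12+O(\eta),\qquad H_*=\frac{\epsilon\,v_v\,\Omega^2}{e\sqrt{3(1+4/\gamma_v)}}\,\big(1+O(\eta)\big).}\tag{27}$$

Only this evaluation is asymptotic. The results below use the exact $r_*$ and $H_*$.

## III. Dynamics of radion stabilization

**Theorem 1.** *Assume (3). Suppose a solution contains a Hubble slice on which*

$$r<r_*,\qquad 0<H\le H_*,\qquad|\Phi|\le2.\tag{28}$$

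*Then it extends to all $t\ge0$, and its entire future is foliated by Hubble slices obeying (28). As $t\to\infty$,*

$$|r-r_c|+\sup_y|\Phi-\Phi_c|=O(1/t),\qquad tH\to\tfrac23.$$

*The scale factor of each brane is asymptotic to a constant times the $2/3$ power of its proper time.*

*The threshold is sharp. Allowing $r=r_*$ in (28) adds only the de Sitter solution (24), which never relaxes and whose data are a limit of data obeying (28).*

The proof occupies the next three subsections.

### A. Confinement of the radion

Consider a Hubble slice obeying (28), with $r=r_*$ allowed. By (23), $H^2e^{4r}\le\frac1{60}$. Since $W\ge2.9$, we have $I\le\frac{15}{29}$.

The weighted mean of $f$ is $1/(2I)\ge\frac{29}{30}$. By (15), its oscillation is at most $2H^2IJ<0.005$. Hence $f>0.96$, and (15) and (16) yield

$$F\le\tfrac53H^2\le\tfrac1{36}e^{-4r},\qquad K\le2H^2,\qquad \int z^{-2}\le\tfrac13e^{4r},\qquad|\Phi|\le\tfrac54.\tag{29}$$

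In particular $F_0(r)\le\frac{10}9\mathcal U(r_*)$, whereas (23) gives $F_0(r_c-\frac12)>20\,\mathcal U(r_*)$. Since $F_0$ decreases on $(0,r_c]$, we conclude that $r>r_c-\frac12$. The configuration thus lies in $\mathcal A$, and (19) applies.

The quantities $z$, $1/z$, $z'$ and $\int\Phi'^2$ are now bounded by $C$. Equation (8), together with $3\int z\kappa^2\le K$, gives

$$\sup|\kappa|\le C\sqrt K.\tag{30}$$

If $r=r_*$, then (19) forces $H=H_*$, $Q=0$ and $\Phi=\Phi_{r_*}$. These are the de Sitter data. They are the limit of the resting slices $(r,\Phi_r)$ as $r\uparrow r_*$, which proves the sharpness statement.

We next construct the foliation. In conformal coordinates a Hubble slice is a graph $\tau=T(\rho)$ solving a second-order ordinary differential equation with Neumann conditions. By the third equation of (4), a normal displacement $n\sqrt z$ changes $a(p+q/2)$ by $a_E\mathcal Ln$, where

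$$\mathcal Ln=\frac{(z^2n')'}{2z}+(H^2-Q)\,n.$$

Orthogonality to the branes is preserved when $n'=0$ at both ends.

Suppose that $\mathcal Ln$ is constant and $\int zn=0$. Integration shows that the constant is $-2\int znQ$, so $|z^2n'|\le(4K+H^2)\sup|n|$. Since $n$ has a zero, (29) gives $\sup|n|\le\frac1{20}\sup|n|$, and hence $n=0$.

By the Fredholm alternative and the implicit function theorem, the nearby Hubble slices form a unique $C^1$ one-parameter family. We normalize its parameter by $2\int zn=1$. The same estimate applied to $n-1$ in (9) gives

$$\sup|n-1|\le\tfrac32e^{4r}K\le\tfrac1{20},\qquad \sup|n'|\le CK.\tag{31}$$

The lapse is therefore positive, and (12) implies

$$1.9\,K\le-\dot H\le5H^2.\tag{32}$$

None of the conditions (28) can now fail at a finite time:

- The bound on $\Phi$ is improved by (29).
- By (32), $H$ neither increases nor reaches zero.
- Reaching $r=r_*$ would require $H=H_*$ at that time, and hence at all earlier times. Then $K\equiv0$ and $r$ would have been constant, a contradiction.

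The implicit function theorem also supplies a Hubble slice in every $C^2$-nearby solution. The solutions satisfying (28) with $H<H_*$ thus form an open set, so the slicing condition removes no degree of freedom.

### B. Existence for all time

Suppose that the foliation has a maximal interval $[0,t_1)$ with $t_1<\infty$. On this interval $N$, $1/N$, $N'$, $A'$, $p$, $q$ and $\Phi$ are uniformly bounded, and so is $A$.

The functions $Y_\pm=\Pi\pm\Phi'$ satisfy

$$(\partial_t\mp N\partial_y)Y_\pm=(\pm N'-Nq)Y_\pm+3N(A'\Phi'-p\Pi)-NV_\Phi.$$

This is a linear system with bounded coefficients, and $Y_+-Y_-$ is bounded on the branes. The time a light ray needs to cross the bulk is bounded below. Integrating along reflected rays and using Gronwall's inequality bounds $Y_\pm$ on $[0,t_1)$.

To transfer these bounds to the fixed conformal coordinates, let $\omega_\pm=N^{-1}\partial_t(\tau\pm\rho)>0$. Since $\tau\pm\rho$ are null, $(\tau\pm\rho)'=\pm\omega_\pm$. Equality of mixed derivatives then gives

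$$(\partial_t\mp N\partial_y)\ln\omega_\pm=\pm N'-Nq,$$

with $\omega_+=\omega_-$ on the branes. Hence $\ln\omega_\pm$ are bounded.

This bounds $\tau$, the function $B=-\frac12\ln(\omega_+\omega_-)$, and the first derivatives of $A$ and $\Phi$. It also keeps the slices uniformly spacelike. The right side of the equation for $B$ in (5) is now bounded, so integration along reflected rays bounds $\partial_\pm B$.

By the continuation criterion, the solution extends beyond the limit of the increasing graphs $T$. Their differential equation shows that they converge in $C^2$ to a Hubble slice. By subsection A, this slice obeys (28) and the foliation continues through it. Thus $t_1=\infty$.

Since $N\ge c$ and $r$ is bounded, light rays cross the bulk infinitely often. Hence $\tau\to\infty$, and the slices cover the whole future.

### C. Relaxation to the Goldberger–Wise value

Write $\mathbf q(t)=(r,\Phi)\in X$, and let $X_0=\mathbb R\times L^2(0,1)$. For $Z=(\alpha,\zeta)$ define the momentum

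$$P(Z)=\int z\left[\frac{3\kappa\alpha}r+\varpi\,\zeta(y/r)\right].$$

We claim that

$$|P(Z)|\le C\sqrt K\,\|Z\|_{X_0},\qquad\|\dot{\mathbf q}\|_{X_0}\le C\sqrt K,\qquad P(\dot{\mathbf q})=-\dot H,\tag{33}$$

and that, for fixed $Z\in X$,

$$\frac d{dt}P(Z)+3HP(Z)=-D\mathcal V(\mathbf q)\cdot Z+O(K\|Z\|_X).\tag{34}$$

To prove (33), let $\beta=r\,\partial_ts$. It vanishes on both branes and satisfies $\beta'=2n\kappa-\dot r/r$, where $\dot r=2\int n\kappa$. Thus $\beta=O(\sqrt K)$ and $\dot{\mathbf q}=(\dot r,\,n\varpi-\beta\Phi')$, which gives the two bounds. By (8), $\int z\varpi\Phi'\beta=-3\int z\kappa\beta'$. Hence $P(\dot{\mathbf q})=\int zn(\varpi^2+6\kappa^2)=-\dot H$.

For the $\zeta$ component of (34), multiply (11) by $\zeta$ and integrate by parts using the junction conditions. The motion of $s$ contributes $\int z\varpi\beta\zeta'=O(K\|\zeta\|_{H^1})$. By (20) and (31), replacing $z$ by $z_\circ$ and $n$ by $1$ produces an error of the same order. What remains is minus the first line of (21).

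For the $\alpha$ component, equations (6), (10) and (30)–(32) give

$$r\Big(\frac d{dt}+3H\Big)\frac3r\int z\kappa=3H^2+\int\left[z^2(\tfrac12\Phi'^2-V)-\tfrac32z'^2\right]+O(K).$$

By (19)–(21), the right side is $-r\,\partial_r\mathcal V+O(K)$. This proves (34).

**Convergence.** By (32), $H$ decreases to a limit $H_\infty\ge0$, and $\int_0^\infty K\,dt<\infty$. Choose $t_j\to\infty$ with $r(t_j)\to r_\infty$. By (33), $r\to r_\infty$ uniformly on $[t_j,t_j+1]$.

Let $\langle\cdot\rangle_j$ be the average over this interval with a fixed smooth nonnegative weight of compact support, translated by $t_j$. If $Z(t)$ is bounded in $X$ and $\dot Z$ is bounded in $X_0$, then (33) and (34) give

$$\langle D\mathcal V\cdot Z\rangle_j\to0.$$

First take $Z=(0,\Phi-\Phi_r)$. By (22), $\langle\|\Phi-\Phi_r\|^2_{H^1}\rangle_j\to0$, so $\mathbf q$ converges in mean square to $(r_\infty,\Phi_{r_\infty})$. Next take $Z=(1,0)$, and also average (19). Since $\mathcal V$ and $\partial_r\mathcal V$ are bounded and continuous, we obtain

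$$\frac{d\mathcal U}{dr}(r_\infty)=0,\qquad \tfrac32H_\infty^2=\mathcal U(r_\infty).$$

By Section II C, $r_\infty$ is either $r_c$ or $r_*$. In the second case $H\equiv H_*$, so $K\equiv0$ and $r\equiv r(0)<r_*$, which is impossible. Therefore $H_\infty=0$. Writing $\mathbf q_c$ for the vacuum, (16) and (29) give

$$\|\mathbf q-\mathbf q_c\|_X\le CH\to0.\tag{35}$$

**Rate.** Let $\Theta=P(\mathbf q-\mathbf q_c)=O(H^2)$. Since $\mathcal V$ and $D\mathcal V$ vanish at $\mathbf q_c$, Taylor's theorem gives $D\mathcal V\cdot(\mathbf q-\mathbf q_c)=2\mathcal V+O(H^3)$. Equations (12), (19), (20) and (31) give $2\mathcal V=3H^2+\dot H+O(H^4)$. Then (33) and (34) imply

$$\dot\Theta=-2\dot H-3H^2+O(H^3),\qquad\text{so}\qquad\frac d{dt}\Big(\frac2H-\frac\Theta{H^2}\Big)=3+O(H).$$

Since $\Theta/H^2$ is bounded, $tH\to\frac23$. Inserting this on the right gives $2/H=3t+O(\ln t)$, so $a_E/t^{2/3}$ has a positive limit.

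Finally, $n\to1$ and $z$ tends uniformly to its vacuum profile, so each brane obeys the same power law in its proper time. Together with (35), this proves Theorem 1. ∎

## IV. Inflation and its exit

Theorem 1 guarantees that any inflation occurring within (28) comes to an end. We now show in two ways that it can last arbitrarily long.

### A. Inflation driven by the radion

**Theorem 2.** *For every $\delta\in(0,\frac12)$ there is a $d_1>0$ with the following property. If a solution obeys (28) and $d_0=r_*-r(0)<d_1$, then the Hubble rates of both branes stay within a fraction $\delta$ of their de Sitter values for at least $c\ln(d_1/d_0)$ e-folds. The radion then contracts to $r_c$ and inflation ends, as in Theorem 1. Such solutions exist for arbitrarily small $d_0$.*

*Proof.* Put $d=r_*-r$. Since $r_*$ is a critical point, (19) gives

$$\tfrac32(H_*^2-H^2)+\int z_\circ Q+[\mathcal V-\mathcal U(r)]=\mathcal U(r_*)-\mathcal U(r)\le Cd^2.$$

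All three terms on the left are nonnegative. With (22), this gives $H_*-H\le Cd^2$, $K\le Cd^2$ and $\|\Phi-\Phi_r\|_{H^1}\le Cd$.

The Hubble rate of a brane is $p=(H-\kappa)/\sqrt z$ evaluated there. By (20) and (30), it differs from its de Sitter value by $O(d)$, and we choose $d_1$ accordingly. Moreover $|\dot d|\le C\sqrt K\le Cd$, so $d$ needs a time of at least $C^{-1}\ln(d_1/d_0)$ to reach $d_1$. The resting slices $(r,\Phi_r)$ with $r\uparrow r_*$ provide the required data. ∎

### B. Inflation without tuning the radion

Theorem 2 requires a start close to $r_*$. To avoid this, add a second canonical bulk scalar $\sigma$, whose only potential is a term $\frac12m^2\sigma^2$ in $U_h$, with $m>0$.

Theorem 1 continues to hold with the same $r_*$ and $H_*$, and $\sigma\to0$. To see this, read $\Phi'^2$, $\varpi^2$ and $\varpi\Phi'$ as sums over both scalars. The function $w$ is unchanged. The measure $\mu$ gains $\frac12w^4\sigma'^2dy+\frac12m^2\sigma(0)^2\delta_0$, and $F$ gains the corresponding terms with weight $e^{-4y}$.

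Every numerical estimate above is then unchanged, and (22) holds for the pair of fields. The potential is even in $\sigma$, so its unique minimizer has $\sigma=0$ and $\mathcal U$ is unchanged. The arguments of Sections III B and III C apply to each field, with $c$ and $C$ now also depending on $m$.

**Theorem 3.** *Let a solution obey (28), with initial Hubble rate $H_0$ and initial value $\sigma_0$ of $\sigma$ on the hidden brane. Suppose $m^2\sigma_0^2\ge H_0^2$ and $|\sigma_0|\ge1$. Then, while $H$ falls from $H_0$ to $H_0/4$, the number of e-folds satisfies*

$$\mathcal N=\int H\,dt\ \ge\ \frac{(|\sigma_0|-\frac12)^2}{27}.\tag{36}$$

*The radion stays in its well throughout and finally relaxes to $r_c$.*

*Proof.* By (29), $|\sigma(y)-\sigma(0)|^2\le\frac12Fe^{4r}<\frac1{64}$. Let $\bar\sigma=2\int z\sigma$. Equation (6) and $\int z(n-1)=0$ give

$$\dot{\bar\sigma}=2\int zn\varpi_\sigma+4H\int z(n-1)(\sigma-\sigma(0)).$$

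By Cauchy–Schwarz and (12), the first term is at most $\sqrt{2|\dot H|}$ in magnitude. By (29), (31) and (32), the second is at most $0.01\sqrt{|\dot H|}$. Hence $\dot{\bar\sigma}^2\le\frac94|\dot H|$.

By Theorem 1, $H$ reaches $H_0/4$ at a finite time $t_f$. At that time $m^2\sigma(0)^2\le2F\le\frac5{24}H_0^2$, so $|\sigma(0)|\le|\sigma_0|/2$. Thus $\bar\sigma$ has moved by at least $\frac12|\sigma_0|-\frac14$, and

$$\left(\tfrac12|\sigma_0|-\tfrac14\right)^2\le t_f\int_0^{t_f}\dot{\bar\sigma}^2dt\le\tfrac{27}{16}H_0t_f\le\tfrac{27}4\mathcal N.\qquad∎$$

Such data exist whenever $1\le|\sigma_0|\le H_*/m$. Take the resting slice with $r=r_c$, $\Phi=\Phi_c$ and

$$\sigma=\sigma_0\left[1+m^2\Big(y-\frac{y^2}{2r_c}\Big)\right].$$

It satisfies the junction conditions and has $F\le\frac34m^2\sigma_0^2$. By (18), $H_0^2\le m^2\sigma_0^2\le H_*^2$. For example, $|\sigma_0|\ge41$ guarantees more than 60 e-folds, with no slow-roll approximation.

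## V. Discussion

We have found the exact level of the Hubble rate up to which the radion well of the backreacted GW model lies in the basin of the vacuum. That level is the Hubble rate $H_*$ of the de Sitter solution at the edge of the well. The proof combines the exact equations (12) and (19) with the convexity (22). The initial warp factor may differ from its final value by a factor of order one, and the energy may be shared in any way between the radion and the Kaluza–Klein modes.

The sequence proposed in [10], namely inflation, contraction of the extra dimension and exit through stabilization, is thereby realized by solutions of the full five-dimensional equations. In Theorem 2 the expansion is driven by the energy of the radion barrier. The late approach to $r_c$ is bounded by $O(1/t)$, and the remaining energy redshifts as dust.

The results are classical and assume flat, homogeneous and isotropic branes. They concern the potentials (2) in the range (3), with the optional field $\sigma$ and no other matter. We make no claim about individual solutions outside (28), some of which may also stabilize. For the full Planck–weak hierarchy, (27) makes the inflationary scale very low. Reheating and the spectrum of inhomogeneous perturbations are not addressed.
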